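\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\LL}{{\mathcal L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathbb D}^{d+1}}
\newcommand{\Sd}{{\mathbb S}^d_\infty}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gr}{{\mathsf G}}
\newcommand{\bL}{\partial\tilde L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The sharp dichotomy of harmonic measures]
{The sharp form of the dichotomy of harmonic measures of compact laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}


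\begin{abstract}
An ergodic harmonic measure of a compact lamination by hyperbolic
$(d+1)$-manifolds determines a measure $\mu$ on the sphere at infinity of a
typical leaf. Matsumoto showed that $\mu$ is a point mass or has full support.
We show that in the second case all balls $B$ of radius $r$ satisfy
$\exp(-o(r^{-d}))\leq\mu(B)\leq o(1/\log(1/r))$, and that both bounds are
optimal in every dimension. They follow from a stronger statement, valid
whenever the universal covers of the leaves are uniformly Gromov hyperbolic
and have a spectral gap. We also compute the dimension of $\mu$ in negative
curvature, give a dichotomy for its support in nonpositive curvature, and
classify the possible supports when the leaves are locally symmetric of any
rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\LL,g)$ be a compact lamination with a leafwise Riemannian metric, and
let $m$ be a harmonic measure, that is, a probability measure annihilating
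leafwise Laplacians [G]. The conditional densities of $m$ on the plaques
continue to a positive harmonic function $h$ on the universal cover $\tilde L$
of $m$-a.a.\ leaf $L$. If the lamination is {\em hyperbolic}, meaning that
each $\tilde L$ is the hyperbolic space $\DD$, then $h$ is the Poisson
integral of a measure $\mu$ on $\Sd$. Matsumoto [M, Theorem 1.2] proved that
for ergodic $m$, either $\mu$ is a point mass for a.a.\ leaf (Type I), or it
has full support for a.a.\ leaf (Type II).

Thus in Type II every ball has positive mass. We determine how small and how
large this mass can be. We work in the following class, which imposes no sign
on the curvature.

\begin{definition}
A compact lamination is {\em coarsely hyperbolic} if the universal covers of
its leaves are Gromov hyperbolic with a common constant, and on each of them
the bottom of the spectrum of $-\Delta$ is positive.
\end{definition}

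Laminations with negatively curved leaves belong to this class, and remain in
it after an arbitrary change of $g$. By Ancona's theorem, once a base point of
$\tilde L$ is chosen, the functions $h$ (normalized there) and $1$ are
represented by probability measures $\mu$ and $\nu$ on the Gromov boundary
$\bL$. Let $\delta$ be the visual metric at the base point (see Sect.\ 3), and
$B(\zeta,r)$ its closed balls. Our main result reads as follows.

\begin{theorem}\label{main}
Let $m$ be an ergodic harmonic measure of a coarsely hyperbolic compact
lamination. Then exactly one of the following holds.

{\rm (I)} For $m$-a.a.\ leaf, $\mu$ is a point mass.

{\rm (II)} For $m$-a.a.\ leaf and every base point, both integrals
\begin{equation}\label{int}
\int_{B(\zeta,r)}\log\frac1{\mu(B(\zeta,2\delta(\zeta,\eta)))}\,d\nu(\eta),
\qquad
\int_{B(\zeta,r)}\log\frac1{\delta(\zeta,\eta)}\,d\mu(\eta)
\end{equation}
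tend to $0$ as $r\to0$, uniformly in $\zeta\in\bL$.

In case {\rm (II)} the measure $\mu$ has full support and a continuous
logarithmic potential, and uniformly in $\zeta$,
\begin{equation}\label{balls}
\exp\Bigl(-\frac{o(1)}{\nu(B(\zeta,r/2))}\Bigr)\leq\mu(B(\zeta,r))\leq
\frac{o(1)}{\log(1/r)}\qquad(r\to0).
\end{equation}
\end{theorem}

We keep the names Type I and Type II for the two cases. For a hyperbolic
lamination $\nu$ is the Lebesgue measure, and the lower bound is
$\exp(-o(r^{-d}))$. Matsumoto's theorem says that $\mu$ is a point mass as soon
as it vanishes on a ball. By Theorem \ref{main} it is enough that
$\int_0^1r^{d-1}\log\mu(B(\zeta,r))\,dr=-\infty$ at a single point $\zeta$.
Neither side of (\ref{balls}) can be improved, even in constant curvature.

\begin{theorem}\label{sharp}
Let $d\geq1$, and let $\varepsilon(r)$ be any positive function tending to $0$
with $r$. There is a compact hyperbolic lamination of dimension $d+1$ with an
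ergodic harmonic measure of Type II such that, for a.a.\ leaf and every base
point, each of the inequalities
$$
\mu(B(\zeta,r))\leq\exp(-\varepsilon(r)r^{-d}),\qquad
\mu(B(\zeta,r))\geq\frac{\varepsilon(r)}{\log(1/r)}
$$
is satisfied by balls of arbitrarily small radius.
\end{theorem}

We add three results on leaves of nonpositive curvature. There $\mu$ and $\nu$
are defined as exit measures, provided that Brownian motion has positive
speed. We show (Theorem \ref{npc}) that the support of $\mu$ has angular
diameter less than $\pi$ or contains the support of $\nu$. If the leaves are
covered by a symmetric space of noncompact type, with Furstenberg boundary
$G/P$, then the support is a fibre of $G/P\to G/Q$ for a parabolic subgroup
$Q$ (Theorem \ref{sym}), and every $Q$ occurs. In negative curvature we
compute the local dimension of $\mu$ at typical points (Theorem \ref{dim}).
This shows that Type II measures have positive dimension, and answers
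Question 6.8 of [M].

Alvarez carried two other results of [M] over to variable negative curvature:
the lift to the unit tangent bundle [Al1], and the singularity of $\mu$, in a
version for the measures associated with Gibbs $u$-states [Al2]. Connell and
Mart\'\i nez [CM] treated the lift for locally symmetric leaves. Kim and Lee
[KL] studied which type occurs on foliated circle bundles. Theorem \ref{sym}
should be compared with the maximal projective factor of Nevo and Zimmer [NZ].
Logarithmic upper bounds for the mass of balls are known for stationary
measures of random walks with independent increments [BQ], [DKW], [Mo]. Here
only stationarity is available, with no rate of mixing. The extension of the
qualitative dichotomy (Proposition \ref{qual}) is a variant of the recurrence
argument of [M], whose origin is attributed there to Ghys. The main new step
is Theorem \ref{pot}.

Sect.\ 2 recalls the two-sided Brownian motion, and Sect.\ 3 the boundary
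theory. Sect.\ 4 contains the estimate for potentials. Nonpositive curvature
is the subject of Sect.\ 5. Theorems \ref{main} and \ref{sharp} are proved in
Sect.\ 6, which ends with the questions we leave open.

\section{Harmonic measure and two-sided Brownian motion}

Charts and metrics are leafwise $C^\infty$, with all leafwise derivatives
continuous on $M$. This is no restriction for hyperbolic laminations, whose
charts may be chosen leafwise isometric. The leaves have uniformly bounded
geometry. Hence there is $C_0$ such that every positive harmonic function $f$
on any $\tilde L$ satisfies the Harnack inequality
\begin{equation}\label{harnack}
|\nabla\log f|\leq C_0,
\end{equation}
and such an $f$ is invariant under the heat semigroup.

Fix an ergodic harmonic measure $m$. ``For a.a.\ leaf'' means for all leaves
of a saturated conull set. Each deck transformation multiplies the
{\em characteristic harmonic function} $h$ by a constant [M, Sect.\ 2]. We lift
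points and paths to $\tilde L$ without changing their names, and regard
quantities invariant under deck transformations as defined on $M$.

Let $p_t$ be the heat kernel of $\Delta$ on $\tilde L$. Choose $X_0$ with law
$m$. Given $X_0$, let $(X_t)_{t\geq0}$ be Brownian motion, and let
$(X_{-t})_{t\geq0}$ be an independent diffusion with kernel
$p_t(x,y)h(y)/h(x)$, the {\em reverse process}. Denote by $\PP$ the law of
$(X_t)_{t\in\R}$ and by $\theta_t$ the shift. The following is proved for
arbitrary compact laminations in [M, Sect.\ 3]; see also [K].

\begin{theorem}\label{two}
The flow $\theta_t$ preserves $\PP$ and is ergodic. There is a constant
$\lambda\geq0$ such that almost surely
$t^{-1}\log(h(X_{\pm t})/h(X_0))\to\mp\lambda$ as $t\to\infty$. It is positive
unless $m$ is completely invariant, that is, unless $h$ is constant on a.a.\
leaf.
\end{theorem}

Since the law of $f\circ\theta_{-t}$ does not depend on $t$, we get:

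\begin{lemma}\label{zero}
If $f$ is a measurable function of the path and $f\circ\theta_{-t}\to0$ almost
surely as $t\to\infty$, then $f=0$ almost surely.
\end{lemma}

We write $Y_t$ $(t\geq0)$ for either $X_t$ or $X_{-t}$, and $E^x$ for the
expectation given $Y_0=x$. The operator $Df(x)=E^xf(Y_1)$ preserves $m$, and
$Y_1$ has a positive density on $\tilde L$. By (\ref{harnack}) the drift
$2\nabla\log h$ of the reverse process is bounded. So in both cases the
Gaussian estimates give
\begin{equation}\label{moment}
\sup_xE^x\exp\bigl(C\max_{t\leq1}\dist(x,Y_t)\bigr)<\infty
\quad\text{for every }C.
\end{equation}

\section{Coarsely hyperbolic laminations}

In this section and the next, the lamination is coarsely hyperbolic. For
$x\in\tilde L$ let $\delta_x(\zeta,\eta)$ be the infimum of
$\sum_ie^{-a(\zeta_i|\zeta_{i+1})_x}$ over finite chains in $\bL$ from $\zeta$
to $\eta$, where $(\cdot|\cdot)_x$ is the Gromov product. We fix $a>0$ such
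that $\delta_x$ is comparable to $e^{-a(\cdot|\cdot)_x}$ with uniform
constants; any small $a$ will do [BH, III.H.3]. In curvature $\leq-1$ we take
$a=1$, and then $\delta_x=e^{-(\cdot|\cdot)_x}$ by [Bo]. On $\Sd$ this is the
sine of half the angle at $x$. Closed balls for $\delta_x$ are written
$B_x(\zeta,r)$. We use three standard properties.

\smallskip
(V1) $\delta_x\leq1$ and $\delta_y\leq e^{a\dist(x,y)}\delta_x$.

(V2) Changing $x$ alters the cross ratio
$$
\frac{\delta_x(\zeta,\zeta')\,\delta_x(\eta,\eta')}
{\delta_x(\zeta,\eta)\,\delta_x(\zeta',\eta')}
$$
by at most a uniform factor $C_1\geq1$.

(V3) If $x$ tends to a point of $\bL\setminus\{\zeta,\eta\}$, then
$\delta_x(\zeta,\eta)\to0$.

\begin{lemma}\label{round}
Let $\zeta\neq\eta$ and $\rho=\delta_x(\zeta,\eta)/(3C_1)$. For every
$z\in\tilde L$, the ball $B_z(\zeta,2\delta_z(\zeta,\eta))$ contains
$B_x(\zeta,\rho)$ or $B_x(\eta,\rho)$.
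\end{lemma}

\begin{proof}
Suppose it misses $\zeta'\in B_x(\zeta,\rho)$ and $\eta'\in B_x(\eta,\rho)$.
Then $p=\delta_z(\zeta,\zeta')$ and $q=\delta_z(\eta,\eta')$ both exceed
$r=\delta_z(\zeta,\eta)$. So the cross ratio at $z$ is at least
$pq/(r(p+q+r))>1/3$. With $c=1/(3C_1)$, the cross ratio at $x$ is at most
$c^2/(1-2c)\leq c$. This contradicts (V2).
\end{proof}

We recall Ancona's theorem [An], which applies to each $\tilde L$. The Green
function $\Gr(x,y)$ tends to $0$ as $y\to\infty$. The Martin compactification
is the Gromov compactification, and all its boundary points are minimal. Thus
the normalized Martin kernel $k_\eta(y)/k_\eta(x)$ is jointly continuous, and
a positive harmonic function $u$ has a unique representation
$$
\frac{u(y)}{u(x)}=\int_{\bL}\frac{k_\eta(y)}{k_\eta(x)}\,d\alpha_x(\eta).
$$
The diffusion with kernel $p_t(x,y)u(y)/u(x)$ started at $x$ converges to a
boundary point with law $\alpha_x$. Finally, if $\dist(x,y)\geq1$ and a ray
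from $x$ to $\eta$ passes within distance $R$ of $y$, then
\begin{equation}\label{ancona}
k_\eta(x)/k_\eta(y)\asymp\Gr(x,y),
\end{equation}
with constants depending only on $R$ and the leaf.

We write $\nu_x$ and $\mu_x$ for $\alpha_x$ when $u=1$ and $u=h$. Given
$X_0=x$, the limits $\xi_\pm=\lim_{t\to\infty}X_{\pm t}$ are independent, with
laws $\nu_x$ and $\mu_x$. By (\ref{ancona}) each $k_\eta$ is unbounded, so
$\nu_x$ has no atoms. It also has full support: otherwise (\ref{ancona}) would
make the function $1$ tend to $0$ along a ray ending outside the support.

Let $(Y_t,u,\alpha)$ be either $(X_t,1,\nu)$ or $(X_{-t},h,\mu)$, and put
$$
\kappa_\eta(x,y)=\frac{k_\eta(y)\,u(x)}{k_\eta(x)\,u(y)}
=\frac{d\alpha_y}{d\alpha_x}(\eta).
$$
For every $\eta\in\bL$ we have
\begin{equation}\label{kappa}
\kappa_\eta(x,y)\leq e^{2C_0\dist(x,y)},\qquad E^x\kappa_\eta(x,Y_1)=1.
\end{equation}
By uniqueness of the representation, $\kappa_\eta(x,\cdot)$ is constant only
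if $\alpha_x$ is the point mass at $\eta$. The set $K_L=\supp\mu_x$ does not
depend on $x$.

A boundary point can be identified with its Martin kernel, normalized at $x$
and pulled back to $T_x\LL$ by the exponential map. The boundaries then form a
Borel bundle over $M$, on which $\delta_x$, $\nu_x$ and $\mu_x$ are Borel off
a saturated null set; compare [M, Sect.\ 5]. Suprema of Borel functions over
the fibres are universally measurable, which suffices for all integrals below.

\begin{proposition}\label{qual}
Either $\mu_x$ is a point mass for a.a.\ leaf, or it has no atoms and has full
support for a.a.\ leaf.
\end{proposition}

\begin{proof}
By ergodicity we may assume that for a.a.\ leaf $\mu_x$ is not a point mass.
Let $f(x)=\sum_\eta\mu_x(\{\eta\})^2$. For the reverse process,
$$
Df(x)=\sum_\eta\mu_x(\{\eta\})^2\,E^x[\kappa_\eta(x,Y_1)^2],
$$
and each expectation on the right exceeds $1$. As $m(Df)=m(f)$, there are no
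atoms.

Almost surely $\xi_+\neq\xi_-$, and $K_L$ contains a point other than $\xi_-$.
By (V3), $\delta_{X_{-t}}(\xi_+,K_L)\to0$. Lemma \ref{zero} gives
$\xi_+\in K_L$ almost surely. Hence $\nu_x(K_L)=1$, and $K_L=\bL$.
\end{proof}

\section{Potentials on the boundary}

\begin{definition}
An {\em admissible kernel} is a Borel family of functions
$F_x:\bL\times\bL\to[0,\infty]$ $(x\in\tilde L)$, defined for a.a.\ leaf and
invariant under deck transformations, such that

(a) $F_x\leq F_y+C\dist(x,y)$ for a uniform constant $C$;

(b) each $F_x$ is bounded outside any neighbourhood of the diagonal.
\end{definition}

The bounds in (b) may depend on $x$ in an arbitrary way. In particular no
integrability is assumed.

\begin{theorem}\label{pot}
Let $\alpha$ be $\nu$ or $\mu$, and suppose that it has no atoms. If $F$ is an
admissible kernel, then for a.a.\ leaf and every $x\in\tilde L$,
$$
\lim_{r\to0}\ \sup_{\zeta\in\bL}\int_{B_x(\zeta,r)}F_x(\zeta,\eta)\,
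d\alpha_x(\eta)=0.
$$
\end{theorem}

We look at the largest potential of the top part of $F$, as a function on $M$.
It is almost subharmonic, so stationarity makes it almost constant along the
leaves. But if it is not small, it grows like a Martin kernel. The convexity
estimate (\ref{energy}) is in the spirit of Garnett's Liouville theorem [G]
and of the truncation estimates of [BG].

\begin{proof}
We use the process $Y$ corresponding to $\alpha$. For positive integers $n$
and $N$ let $\chi(s)=\min\{(s-n)^+,N\}$, and define
$$
u_\zeta(x)=\int\chi(F_x(\zeta,\eta))\,d\alpha_x(\eta),\qquad
U(x)=U_{n,N}(x)=\sup_\zeta u_\zeta(x).
$$
Then $U$ is a bounded function on $M$. Put
$$
A_n(x,\zeta)=\{\eta;\,F_x(\zeta,\eta)>n\},\qquad
e_n(x)=\sup_\zeta\alpha_x(A_n(x,\zeta)).
$$
For fixed $x$, (b) shows that $A_n(x,\zeta)$ lies in a ball about $\zeta$
whose radius tends to $0$ uniformly in $\zeta$. Since $\alpha_x$ is an
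atomless measure on a compact space, $e_n(x)\to0$. Hence $m(e_n)\to0$.

By (a), $\chi(F_y(\zeta,\cdot))\geq\chi(F_x(\zeta,\cdot))-
C\dist(x,y)1_{A_n(x,\zeta)}$. Integrating against $\alpha_y$ and using
(\ref{kappa}), we obtain, with $C'=C+2C_0$,
\begin{equation}\label{grow}
U(y)\geq\int\chi(F_x(\zeta,\eta))\,\kappa_\eta(x,y)\,d\alpha_x(\eta)
-e_n(x)e^{C'\dist(x,y)}.
\end{equation}
Put $y=Y_1$, take the expectation, and then the supremum over $\zeta$. By
(\ref{kappa}) and (\ref{moment}),
$$
DU\geq U-C''e_n,
$$
where $C''$ does not depend on $n$ or $N$.

Let $V=1+U$ and $\psi(s)=s-1-\log s$, which is positive for $s\neq1$. Set
$$
J_{n,N}(x)=E^x\psi\bigl(V(Y_1)/V(x)\bigr).
$$
Since $D$ preserves $m$, we have $m(D\log V)=m(\log V)$ and $m(DV)=m(V)$.
Therefore
\begin{equation}\label{energy}
m(J_{n,N})=\int\frac{DV-V}{V}\,dm=\int(V-DV)\Bigl(1-\frac1V\Bigr)dm
\leq C''m(e_n).
\end{equation}
Two applications of Fatou's lemma give
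\begin{equation}\label{fatou}
\liminf_{n\to\infty}\,\liminf_{N\to\infty}J_{n,N}(x)=0
\quad\text{for $m$-a.a.\ }x.
\end{equation}

Fix such an $x$. As $N\to\infty$, $U_{n,N}(x)$ increases to
$$
U_n(x)=\sup_\zeta\int(F_x(\zeta,\eta)-n)^+\,d\alpha_x(\eta)\in[0,\infty],
$$
which is nonincreasing in $n$. We claim that $U_n(x)\to0$. Suppose instead
that $U_n(x)>c>0$ for all $n$. By (\ref{fatou}) there are $n_j\to\infty$ and
$N_j$ such that $J_{n_j,N_j}(x)\to0$ and $U^j=U_{n_j,N_j}$ satisfies
$U^j(x)>c$. Choose $\zeta_j$ attaining the supremum $U^j(x)$ up to a factor
$1-1/j$. We may assume that $\zeta_j\to\zeta$. The sets $A_{n_j}(x,\zeta_j)$
shrink to $\zeta$, and $\kappa_\eta(x,y)$ is continuous in $\eta$. So
(\ref{grow}) yields
$$
\liminf_{j\to\infty}U^j(y)/U^j(x)\geq\kappa_\zeta(x,y)
\quad\text{for every }y\in\tilde L.
$$
Wherever $\kappa_\zeta(x,y)>1$, it follows that
$$
\liminf_{j\to\infty}\frac{1+U^j(y)}{1+U^j(x)}
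\geq1+\frac c{1+c}\,(\kappa_\zeta(x,y)-1)>1.
$$
The continuous function $\kappa_\zeta(x,\cdot)$ is not constant, and
$E^x\kappa_\zeta(x,Y_1)=1$. Hence $\kappa_\zeta(x,Y_1)>1$ with positive
probability. By Fatou's lemma $\liminf_jJ_{n_j,N_j}(x)>0$, a contradiction.
The claim is proved.

Now the integral in the statement is at most
$n\,\alpha_x(B_x(\zeta,r))+U_n(x)$. Letting $r\to0$ and then $n\to\infty$
proves the assertion at $x$. By (a), (V1) and (\ref{kappa}), it then holds at
every point of the same $\tilde L$.
\end{proof}

\section{Nonpositively curved laminations}

In this section the leaves have nonpositive sectional curvature, and $\bL$ is
the visual sphere. Let $\angle_x$ be the angle at $x$. The angular metric
$\angle=\sup_x\angle_x$ is lower semicontinuous on $\bL\times\bL$. By the
subadditive ergodic theorem, $\dist(X_0,X_{\pm t})/t$ tends almost surely to a
constant $\ell$. {\em We assume that $\ell>0$.} As $\lambda\leq C_0\ell$, this
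is automatic unless $m$ is completely invariant. It is also automatic in
negative curvature and for symmetric spaces of noncompact type.

The next lemma is the ray approximation of Karlsson and Margulis [KM]. We
include the argument because our space is random.

\begin{lemma}\label{ray}
Almost surely there are rays $\gamma_\pm$ from $X_0$ with
$\dist(X_{\pm t},\gamma_\pm(\ell t))=o(t)$. Their endpoints satisfy
$\angle(\xi_-,\xi_+)=\pi$.
\end{lemma}

\begin{proof}
Apply [GK, Theorem 1.1] to the integrable subadditive cocycle
$\dist(X_0,X_n)$, on each ergodic component of $\theta_1$. It states that
almost surely there are $n_i\to\infty$ and $\epsilon_k\to0$ such that
$$
|\dist(X_0,X_{n_i})-\dist(X_k,X_{n_i})-\ell k|\leq k\epsilon_k
\qquad(k\leq n_i).
$$
Let $\gamma_+$ be a limit of the segments $[X_0,X_{n_i}]$. Its Busemann
function $b$ satisfies $b(X_k)=-\ell k+o(k)$. The function
$\dist(y,\gamma_+(s))^2-s^2$ is convex in $s$ with asymptotic slope $2b(y)$,
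so
$$
\dist(X_k,\gamma_+(\ell k))^2\leq\dist(X_k,X_0)^2+\ell^2k^2+2\ell k\,b(X_k)
=o(k^2).
$$
Intermediate times are handled by (\ref{moment}), and $\gamma_-$ is obtained
likewise. By stationarity $\dist(X_{-t},X_t)/t\to2\ell$ in probability. Hence
$\dist(\gamma_-(s),\gamma_+(s))/s\to2$, which means that the angle is $\pi$
[BH, II.9.8].
\end{proof}

Let $\nu_x$ and $\mu_x$ be the laws of $\xi_+$ and $\xi_-$ given $X_0=x$. By
the Markov property and (\ref{harnack}), they are defined at all points of
a.a.\ leaf, and their classes do not depend on $x$. Put $K_L=\supp\mu_x$. In
negative curvature these definitions agree with those of Sect.\ 3.

\begin{theorem}\label{npc}
Either $K_L$ has angular diameter less than $\pi$ for a.a.\ leaf, or
$K_L\supset\supp\nu_x$ for a.a.\ leaf.
\end{theorem}

\begin{proof}
Let $R(\xi)=\sup_{\zeta\in K_L}\angle(\xi,\zeta)$. By ergodicity $R(\xi_-)$ is
almost surely a constant $R$. Thus $R(\xi)=R$ on a dense subset of $K_L$, and
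by lower semicontinuity $K_L$ has diameter $R$.

Suppose that $R=\pi$. We use the estimate behind the $\pi$-convergence of
[PS]. For $p\in\tilde L$ and $\zeta\in\bL$ we have
$\angle_y(p,\zeta)\leq\pi-\angle_p(y,\zeta)$. As $y\to\xi_-$, the right side
tends to $\pi-\angle_p(\xi_-,\zeta)$, while $\angle_y(p,X_0)\to0$. Since $p$
is arbitrary,
$$
\limsup_{t\to\infty}\angle_{X_{-t}}(X_0,\zeta)\leq\pi-\angle(\xi_-,\zeta).
$$
Apply this to $\xi_+$ and to points of $K_L$ whose angle with $\xi_-$ is close
to $\pi$. We find $\angle_{X_{-t}}(\xi_+,K_L)\to0$. By Lemma \ref{zero},
$\xi_+\in K_L$ almost surely.
\end{proof}

Now let $\XX$ be a symmetric space of noncompact type, and $G$ the identity
component of its isometry group. Brownian motion on $\XX$ leaves in a regular
direction, and the support of $\nu_x$ is a single $G$-orbit $\FF\cong G/P$,
where $P$ is a minimal parabolic subgroup [MM].

\begin{theorem}\label{sym}
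If all leaves are covered by $\XX$, then for a.a.\ leaf $K_L$ is a fibre of
the projection $\FF=G/P\to G/Q$, for some parabolic subgroup $Q$ with
$P\subset Q\subset G$.
\end{theorem}

In rank one the only choices are $Q=P$ and $Q=G$, which are Types I and II.
In rank $r$ all $2^r$ choices occur, by Example \ref{flag}.

\begin{proof}
In $\XX$, points at angle $\pi$ are joined by a geodesic. So $\xi_-$ is the
image of $\xi_+$ under a geodesic symmetry. All isometries preserve
$\FF=\supp\nu_x$, and therefore $K_L\subset\FF$.

For $\xi\in\FF$, let $P_\xi$ be its stabilizer and $N_\xi$ the unipotent
radical of $P_\xi$. The finitely many $P_\xi$-orbits in $\FF$, the Bruhat
cells, are also $N_\xi$-orbits. The open cell consists of the points $\eta$
opposite to $\xi$. For such $\eta$, the boundary of the maximal flat joining
$\xi$ and $\eta$ meets each cell $C$ in one point $\pi_C(\eta)$. The map
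$\pi_C$ from the open cell to $C$ is $N_\xi$-equivariant, hence continuous and
onto.

Take $\xi=\xi_-$, and let $C$ meet $K_L$, say at $n\pi_C(\xi_+)$ with
$n\in N_\xi$. Let $a_s$ be the transvections along a geodesic from $\xi_+$ to
$\xi_-$, and $p$ a point of this geodesic. By Lemma \ref{ray},
$X_{-t}=a_{\ell t}g_tp$ with $\dist(g_tp,p)=o(t)$, so that
$\|{\rm Ad}\,g_t^{-1}\|=e^{o(t)}$. Since $a_{-s}na_s$ tends to the identity
exponentially fast, $(a_{\ell t}g_t)^{-1}n(a_{\ell t}g_t)$ tends to the
identity too. Consequently
$$
\max_{C\cap K_L\neq\emptyset}\angle_{X_{-t}}(\pi_C(\xi_+),K_L)\to0.
$$
By Lemma \ref{zero}, almost surely $\pi_C(\xi_+)\in K_L$ for every cell $C$
meeting $K_L$. Given $X_0=x$ and $\xi_-$, the law of $\xi_+$ is $\nu_x$, whose
support is $\FF$. Hence these cells lie in $K_L$. In other words, $P_\xi$
preserves $K_L$ for $\mu_x$-a.a.\ $\xi$.

The stabilizer $Q'$ of $K_L$ in $G$ is therefore parabolic. The points $\xi$
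with $P_\xi\subset Q'$ form a single compact $Q'$-orbit, which is a fibre of
$G/P\to G/Q$ for the conjugate $Q\supset P$ of $Q'$. This orbit has full
$\mu_x$-measure, so it contains $K_L$. As $K_L$ is $Q'$-invariant, the two are
equal.
\end{proof}

We return to negative curvature, and consider balls with a typical centre. The
proof follows the method of entropy and drift, used by Ledrappier [L] for
covers of closed manifolds.

\begin{theorem}\label{dim}
Suppose that the leaves have curvature $\leq-1$. Then
$-t^{-1}\log\Gr(X_0,X_t)$ tends almost surely to a constant
$\beta\geq\lambda$, with equality if and only if $\mu_x$ is a point mass for
a.a.\ leaf. If $\lambda<\beta$, then for a.a.\ leaf
$$
\lim_{r\to0}\frac{\log\mu_x(B_x(\xi,r))}{\log r}=
\begin{cases}
(\beta-\lambda)/\ell&\text{for $\mu_x$-a.a.\ }\xi,\\
(\beta+\lambda)/\ell&\text{for $\nu_x$-a.a.\ }\xi.
\end{cases}
$$
\end{theorem}

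For a hyperbolic lamination, $\ell=d$ and $\beta=d^2$. So in Type II we have
$\lambda<d^2$, as asked in [M, Question 6.8], and $\mu_x$ has dimension
$d-\lambda/d>0$.

\begin{proof}
The additive cocycles $\log(k_{\xi_\pm}(X_{\pm t})/k_{\xi_\pm}(X_0))$ are
integrable by (\ref{harnack}) and (\ref{moment}). Let $\beta_\pm$ be their
rates. By Lemma \ref{ray}, (\ref{ancona}) and the local Harnack inequality,
$-t^{-1}\log\Gr(X_0,X_{\pm t})\to\beta_\pm$. Since $\Gr$ is symmetric and the
path is stationary, $\beta_+=\beta_-=\beta$. For the reverse process the
Markov property gives
\begin{align*}
\beta-\lambda&=\int\log\kappa_{\xi_-}(X_0,X_{-1})\,d\PP\\
&=\iint E^x[\kappa_\eta(x,Y_1)\log\kappa_\eta(x,Y_1)]\,d\mu_x(\eta)\,dm(x).
\end{align*}
By Jensen's inequality this is nonnegative, and it vanishes exactly when
$\mu_x$ is a point mass for a.a.\ $x$.

Assume $\lambda<\beta$. Put $x=X_0$, $y=\gamma_\pm(s)$ and
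$B_s=B_x(\xi_\pm,e^{-s})$. The rays from $x$ to $B_s$ pass within a bounded
distance of $y$. By (\ref{ancona}), Lemma \ref{ray} and Theorem \ref{two},
\begin{equation}\label{shadow}
\mu_x(B_s)\asymp\Gr(x,y)\frac{h(y)}{h(x)}\,\mu_y(B_s)
=e^{-(\beta\pm\lambda)s/\ell+o(s)}\mu_y(B_s).
\end{equation}
By hyperbolicity there is a uniform $c>0$ such that
$B_s\supset B_z(\xi_\pm,c)$ whenever $\dist(z,y)\leq1$. Let $z_t$ be the
projection of $X_t$ to the geodesic $(\xi_-,\xi_+)$. For large $t$, the point
$z_{\pm t}$ is within distance $1$ of $\gamma_\pm(s)$ for some
$s=\ell t+o(t)$. The process $\inf_\zeta\mu_{z_t}(B_{z_t}(\zeta,c))$ is
stationary, and positive by Proposition \ref{qual}. So it exceeds a positive
constant on a set of times which has positive density in each direction. Hence
$\mu_y(B_s)$ is bounded below along a sequence $s_j\to\infty$ with
$s_{j+1}/s_j\to1$. As $\mu_x(B_s)$ is monotone in $s$, (\ref{shadow}) gives
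the two limits.
\end{proof}

\section{The dichotomy and its sharpness}

\begin{proof}[Proof of Theorem \ref{main}]
The cases are exclusive, since the second integral in (\ref{int}) is infinite
at an atom. If (I) fails, then $\mu_x$ has no atoms and has full support, by
Proposition \ref{qual}. The kernel $-\log\delta_x(\zeta,\eta)$ is admissible
by (V1). Theorem \ref{pot} with $\alpha=\mu$ settles the second integral.

For the first, define
$$
F_x(\zeta,\eta)=\sup_{z\in\tilde L}\
\log\frac1{\mu_x(B_z(\zeta,2\delta_z(\zeta,\eta)))}.
$$
The expression is lower semicontinuous in $z$, so the supremum may be taken
over a countable dense set, and $F$ is Borel. The family of balls involved
does not depend on $x$. Hence (a) follows from (\ref{kappa}). If
$\delta_x(\zeta,\eta)\geq3C_1\rho$, then Lemma \ref{round} gives
$$
F_x(\zeta,\eta)\leq-\log\inf_{\xi}\mu_x(B_x(\xi,\rho)),
$$
which is finite by full support and compactness. This is (b). Now apply
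Theorem \ref{pot} with $\alpha=\nu$. The term $z=x$ of the supremum is the
first integrand in (\ref{int}), so (II) is proved.

The first integral, taken over $B(\zeta,r/2)$, is at least
$-\nu(B(\zeta,r/2))\log\mu(B(\zeta,r))$. The second is at least
$\mu(B(\zeta,r))\log(1/r)$. This gives (\ref{balls}). Finally, the potential
$-\int\log\delta(\zeta,\eta)\,d\mu(\eta)$ is the uniform limit of the
continuous functions obtained by replacing $\delta$ with $\max\{\delta,r\}$.
\end{proof}

Our examples are suspensions. Let $\XX$, $G$ and $\FF$ be as in Sect.\ 5, fix
$o\in\XX$, and choose a torsion free cocompact lattice $\Gamma<G$. Suppose
that $Z$ is a compact metrizable $G$-space and that $(\Pi_\xi)_{\xi\in\FF}$ is
a $G$-equivariant family of probability measures on $Z$. Let $\mathbf P$ be
the measure $d\Pi_\xi(z)\,d\nu_o(\xi)$ on $\FF\times Z$. Denote by
$\mathbf P_Z$ its marginal on $Z$, and by $\mu^z$ the conditional law of $\xi$
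given $z$. The following is a form of Furstenberg's correspondence between
$P$-invariant and stationary measures; compare [NZ], [CM].

\begin{lemma}\label{susp}
The lamination $\Gamma\backslash(\XX\times Z)$ has a harmonic measure with
transverse class $\mathbf P_Z$, for which $\mu_o=\mu^z$ on a.a.\ $\XX\times z$.
The same equality holds for almost every ergodic component.
\end{lemma}

\begin{proof}
Let $k_\xi(x)=(d\nu_x/d\nu_o)(\xi)$ and $h_z=\int k_\xi\,d\mu^z(\xi)$. The
measure $\int\Pi_\xi\,d\nu_x(\xi)$ depends equivariantly on $x$, and has
density $h_z(x)$ with respect to $\mathbf P_Z$. So
$h_z(x)\,d{\rm vol}(x)\,d\mathbf P_Z(z)$ is $G$-invariant. After
normalization it descends to a harmonic measure with characteristic functions
$h_z$. The diffusion defined by $k_\xi$ converges to $\xi$, so the reverse
process from $o$ has exit law $\mu^z$. The ergodic components are the
conditional measures with respect to the saturated sets [G], and they have the
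same densities on almost all plaques.
\end{proof}

\begin{example}\label{flag}
Let $Z=G/Q$, and let $\Pi_\xi$ be the point mass at the image of $\xi$. Then
$\mu^z$ is a smooth positive measure on the fibre over $z$. Thus every $Q$
occurs in Theorem \ref{sym}. In particular, the first alternative of Theorem
\ref{npc} cannot be replaced by ``$K_L$ is a point''.
\end{example}

In the next construction $z$ is a random family of hyperplanes, each carrying a
noisy indication of the side on which $\xi$ lies. The measure $\mu^z$ is a
M\"obius invariant relative of the Poisson cascades of [BM]. Related
nonsingular actions built from trees and hyperbolic spaces appear in [AIM] and
[Be]. Step 1 uses the size-biasing method of [LPP].

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $\XX=\DD$. We may assume that $\varepsilon$ is nondecreasing and
$\varepsilon(r)\geq r$. A change of base point distorts $\delta$ and $\mu$ by
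bounded factors, which are absorbed if we replace $\varepsilon(r)$ by
$\varepsilon(\sqrt r)^{1/2}$. So we work at $o$ and drop it from $\delta$,
$\nu$ and $B$.

A {\em wall} is a totally geodesic hyperplane $H$. If $H$ lies at distance
$s=s(H)>0$ from $o$ in the direction $\omega\in\Sd$, it cuts off from $o$ an
open cap $\hat H\subset\Sd$, with centre $\omega$ and radius
$(1+e^{2s})^{-1/2}$. The measure $dH=\cosh^ds\,ds\,d\nu(\omega)$ is
$G$-invariant. Since $\nu(\hat H)\asymp e^{-ds}$, there is $C_2$ such that for
every $\xi\in\Sd$ and every interval $I$,
\begin{equation}\label{crofton}
\int 1\{\xi\in\hat H,\ s(H)\in I\}\,dH\leq C_2|I|.
\end{equation}

For integers $T_k\geq k$ $(k\geq1)$, put
$$
a_k=\frac{2^{-k}}{2C_2T_k},\qquad r_k=(a_k/k)^{1/d},\qquad
r'_k=e^{-T_k/(2d)}.
$$
Choose $T_k$ so large that $\varepsilon(\max\{r_k,r_k'\})\leq4^{-k}$. Take a
Poisson process of walls with marks $k$, of intensity $a_k\,dH$. Write
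$T_H=T_k$ if $H$ has mark $k$. Given $p\in\DD\cup\Sd$, attach independently to
each wall an arrow, which points to the side of $p$ with probability
$(1+e^{-T_H})^{-1}$ and to the other side otherwise. The result is a Poisson
process of cooriented marked walls. Let $\Pi_p$ be its law on the compact
space $Z$ of closed sets of such walls, with the Fell topology. The family
$(\Pi_\xi)_{\xi\in\Sd}$ is equivariant. By Lemma \ref{susp}, it suffices to
show that almost surely $\mu^z$ has no atoms and has balls of the two required
kinds.

\smallskip
{\em Step 1. The measure $\mu^z$.}
Let $\mathcal F_R$ be generated by the walls with $s(H)\leq R$, which are
finite in number, together with their marks and arrows. On $\mathcal F_R$ the
density of $\Pi_\zeta$ with respect to $\Pi_o$ is
$$
L_R(\zeta)=\prod_{s(H)\leq R,\ \zeta\in\hat H}e^{\pm T_H},
$$
with the sign $+$ if the arrow points away from $o$. Under $\Pi_o$, given the
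marked walls, the factors are independent and have mean $1$. So
$\sigma_R=L_R\nu$ is a martingale of measures, and converges weakly to a
measure $\sigma$, $\Pi_o$-almost surely. Let $W_R$ and $W$ be the total
masses. On $\mathcal F_R$ we have $\mathbf P_Z=W_R\Pi_o$, and the conditional
law of $\xi$ given $\mathcal F_R$ is $\sigma_R/W_R$.

We work for the moment under $\mathbf P$. Let $\mathcal G$ be generated by
$\xi$, all the marked walls, and the arrows of those with $\xi\in\hat H$.
Given $\mathcal G$, the remaining arrows have the same law as under $\Pi_o$.
Therefore
$$
\mathbf E[L_R(\zeta)\mid\mathcal G]\leq
\exp\sum_{H:\ \xi,\zeta\in\hat H}T_H.
$$
The walls in this sum have $s(H)\leq\log(2/\delta(\xi,\zeta))$. We have
$C_2\sum a_kT_k=1/2$. So by (\ref{crofton}) and the law of large numbers, the
sum of $T_H$ over the walls with $\xi\in\hat H$ and $s(H)\leq S$ is almost
surely at most $(1/2+o(1))S$. Thus there is a finite $\mathcal G$-measurable
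$A$ such that
\begin{equation}\label{spine}
\mathbf E[L_R(\zeta)\mid\mathcal G]\leq A\,\delta(\xi,\zeta)^{-2/3}
\quad\text{for all }R,\ \zeta.
\end{equation}
The right side is $\nu$-integrable. By Fatou's lemma $\liminf W_R<\infty$,
$\mathbf P$-almost surely. The part of $\mathbf P_Z$ singular to $\Pi_o$ is
carried by $\{W_R\to\infty\}$, so it vanishes. We conclude that
$$
\mathbf P_Z=W\Pi_o,\qquad \mu^z=\sigma/W.
$$
Moreover (\ref{spine}) and Fatou's lemma give
$\mathbf E[\sigma(B(\xi,r))\mid\mathcal G]=O(Ar^{1/3})$. Hence
$\sum_n2^{n/4}\sigma(B(\xi,2^{-n}))<\infty$ almost surely. Since $\xi$ has
conditional law $\sigma/W$, for $\mathbf P_Z$-a.a.\ $z$ we obtain
\begin{equation}\label{frost}
\sigma(B(\xi,r))=o(r^{1/4})\quad\text{for $\sigma$-a.a.\ }\xi.
\end{equation}
In particular $\mu^z$ has no atoms. From now on probabilities refer to
$\Pi_o$, and the conclusions are drawn almost surely on $\{W>0\}$.

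\smallskip
{\em Step 2. Balls of small mass.}
The number of walls of mark $k$ whose cap has radius in $[2r_k,3r_k]$ is
Poisson, with mean at least $c\,a_kr_k^{-d}=ck$ for some $c>0$ and all large
$k$. If there are such walls, let $H$ be the closest to $o$. Its arrow points
to the side of $o$ with probability at least $1-e^{-T_k}$. Conditionally on
this and on the marked walls, $\sigma_R(\hat H)$ has mean
$e^{-T_k}\nu(\hat H)$ for large $R$. As $\hat H$ is open, $\sigma(\hat H)$ has
conditional mean at most $e^{-T_k}$. So, except with probability
$e^{-ck}+e^{-T_k}+e^{-T_k/2}$, there is a ball $B$ of radius $r_k$ with
$\sigma(B)\leq e^{-T_k/2}$. By the Borel--Cantelli lemma such a ball exists
for all large $k$. Since $T_k=2^{-k}r_k^{-d}/(2C_2k)$, for large $k$ we have
$$
\mu^z(B)\leq e^{-T_k/3}\leq\exp(-4^{-k}r_k^{-d})
\leq\exp(-\varepsilon(r_k)r_k^{-d}).
$$

\smallskip
{\em Step 3. Balls of large mass.}
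Put $n_k=kT_k$. Let $\Lambda_k$ consist of the walls of mark $k$ with
$s(H)\leq n_k$ whose arrow points away from $o$. It is a Poisson process of
intensity $a_k(1+e^{T_k})^{-1}dH$, independent of the rest of the
configuration. Let $\phi_k(\zeta)\geq1$ be the product of its factors in
$L_R(\zeta)$, for $R\geq n_k$. The martingale $\phi_k^{-1}\sigma_R$ converges
to a measure $\sigma^k\leq\sigma$ which is independent of $\Lambda_k$, and
\begin{equation}\label{boost}
\sigma(\hat H)\geq e^{T_k}\sigma^k(\hat H)\qquad(H\in\Lambda_k).
\end{equation}
By (\ref{crofton}), the mean of $\phi_k(\zeta)$ is at most $\exp(C_2a_kn_k)$.
By independence, the mean of $L_R(\zeta)/\phi_k(\zeta)$ is the reciprocal of
that of $\phi_k(\zeta)$. Fatou's lemma shows that the expected total mass of
$\sigma-\sigma^k$ is at most $C_2a_kn_k\leq k2^{-k}$. So this mass tends to
$0$ almost surely.

Project the dyadic subdivisions of the faces of a Euclidean cube radially onto
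$\Sd$, and call the pieces cubes. A cube of generation $n$ has $2^d$ children,
diameter at most $C_32^{-n}$, and $\nu$-measure comparable to $2^{-dn}$. Call
a cube {\em heavy} if its $\sigma^k$-mass is at least $t_k=e^{-T_k}a_k/k$, and
{\em light} otherwise. We have $\log(1/t_k)=O(T_k)=o(n_k)$. By (\ref{frost}),
the total mass of the heavy cubes of generation $n_k$ therefore tends to $0$.
So for large $k$ the maximal light cubes of generation at most $n_k$ carry
$\sigma^k$-mass at least $W/2$, and there are at least $W/(2t_k)$ of them.
Each has generation $0$ or is a child of a heavy cube. Only $O(2^{T_k})$ cubes
have generation less than $T_k/d$. It follows that, for all large $k$, the
family $\mathcal Q_k$ of heavy cubes with generation in $[T_k/d,n_k]$
satisfies
\begin{equation}\label{count}
\#\mathcal Q_k\geq\sqrt k\,e^{T_k}/a_k.
\end{equation}

To a cube of generation $n\in[T_k/d,n_k]$ associate the set of walls whose cap
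has centre in the cube and radius in $(C_32^{-n},2C_32^{-n}]$. These sets are
disjoint, and each such cap contains its cube. For large $k$ the sets have
measure at least a constant $c'>0$, their walls have $s(H)\leq n_k$, and the
radii are at most $r_k'$. Now $\Lambda_k$ is independent of $\mathcal Q_k$.
Hence the probability that (\ref{count}) holds, while $\Lambda_k$ contains no
wall associated with a cube of $\mathcal Q_k$, is at most
$\exp(-c'\sqrt k/2)$. This is summable. By (\ref{boost}), for all large $k$
there is a ball $B$ of radius $r\leq r_k'$ with
$\sigma(B)\geq e^{T_k}t_k=a_k/k$. For large $k$ it satisfies
$$
\mu^z(B)\log\frac1r\geq\frac{a_kT_k}{2dkW}\geq4^{-k}\geq\varepsilon(r).
$$
Almost every ergodic component in Lemma \ref{susp} now has the required
properties.
\end{proof}

We have not been able to decide the following.

\begin{question}
In Theorem \ref{sharp} the centres of the balls vary. For a hyperbolic
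lamination, is the finiteness of the integrals (\ref{int}) the only
restriction in Type II on the rate of decay of $\mu(B(\zeta,r))$ at a fixed
point $\zeta$?
\end{question}

\begin{question}
Can the examples of Theorem \ref{sharp} be realized by smooth foliations of
closed manifolds?
\end{question}

\begin{question}
In the first case of Theorem \ref{npc}, does $K_L$ lie in an angular ball of
radius less than $\pi/2$? In the second, is it equal to $\supp\nu_x$?
\end{question}

\end{document}
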